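\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact relaxation hierarchy and breakdown of the many-body skin effect under dynamic gauge coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ fermions on an open chain of $L$ sites, with a cavity-induced dynamic gauge coupling and a coherent hopping $s$. This system relaxes in stages, which have so far been characterized by perturbative bounds and by numerics on short chains. For every $s\neq0$, we bound each decay rate of the many-body Liouvillian from above and below in terms of the singular values of a displaced jump operator. This yields the exact exponent and the number of modes of every stage. For $2\le N\le L-2$, the Liouvillian gap scales as $s^{2N(L-N)-6}$ at small $s$. At fixed $s$ and filling $\nu$, the inverse gap is $\exp[2\nu(1-\nu)L^2\ln L+O(L^2)]$, and we obtain the $L^2$ term exactly. We also prove that a dissipative phase transition occurs at an explicit hopping $s_c\propto L\sin\pi\nu$. Below it, the logarithm of the inverse gap grows as $(s_c-s)^2$ and the boundary accumulation grows as $s_c-s$. Above it, the macroscopic accumulation disappears and every state relaxes in polynomial time.
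\end{abstract}

\maketitle

\section{Introduction}

Atoms in an optical cavity can be made to hop by scattering photons into the cavity mode, whose phase then acts as a gauge potential with its own dynamics~\cite{zheng,cavity}. Because the photons escape, the hopping is directional, and on an open chain it drives the atoms toward one edge. This is a many-body form of the non-Hermitian skin effect (NHSE)~\cite{yao}, which strongly modifies damping and relaxation times already at the single-particle level~\cite{song,haga}.

Zheng and Cooper showed that fermions with this coupling have many dark steady states~\cite{zheng}. Li, Wu, Zheng, and Yi added a coherent Raman-assisted hopping $s$, and found that it turns most of these into quasi-steady modes~\cite{li}. The modes form groups with decay rates of order $s^p$, so that relaxation slows down in stages. Those authors derived perturbative lower bounds on the exponents $p$, and compared them with fits for two and three atoms on ten sites. They also constructed exact steady states and checked numerically that their list is complete. More recently, Halati, Jin, and Moessner organized the dark states at $s=0$ through an $\mathfrak{sl}_2$ algebra, and identified a pairing symmetry of the Liouvillian~\cite{halati}. Three questions remain at $s\neq0$: what the exponents are, how the slowdown grows with system size, and whether the NHSE survives strong hopping.

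Here we answer all three, with proofs that use no expansion in $s$. Our main tool is a two-sided comparison between all Liouvillian decay rates and the eigenvalues of an exact steady state. That state has the form found by Puri and Lawande for cooperative resonance fluorescence~\cite{puri}. A different relation between steady states and slow rates has been conjectured by Noachtar and Clerk for first-order transitions~\cite{noachtar}. Related ideas are the link between small singular values and long-lived modes in quadratic Lindbladians~\cite{flynn}, and the use of a symmetrized Liouvillian to bound relaxation from one side~\cite{mori}.

Section~II rewrites the model in terms of a displaced jump operator, and Sec.~III settles the steady-state degeneracy. Section~IV gives the comparison theorem and the exact exponents. Large lattices and the phase transition are treated in Sec.~V, and we conclude in Sec.~VI. The appendices contain the proofs.

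\section{Model and displaced jump operator}

After the cavity mode is eliminated, the atoms obey $d\rho/dt=\mathcal L[\rho]$, with~\cite{li}
\begin{align}
\mathcal L[\rho]&=-i[H,\rho]+\gamma\big(2K\rho K^\dagger-\{K^\dagger K,\rho\}\big),\\
H&=-\eta\gamma K^\dagger K+s(K+K^\dagger).
\end{align}
Here $\eta=\Delta_c/\kappa$ is the ratio of cavity detuning to cavity loss, and $K=\sum_{j=1}^{L-1}c_j^\dagger c_{j+1}$. Sites are labeled so that $K$ moves atoms to the left. We take $s\ne0$ and $L\geq4$, and write $\bar j=L+1-j$. The map $c_j\to(-1)^jc^\dagger_{\bar j}$ preserves $K$ and sends $N$ to $L-N$, so we assume $1\le N\le L/2$. We set
\begin{equation}
D=\binom LN,\qquad d=N(L-N),\qquad \nu=N/L .
\end{equation}

Let $B$ be the sum of the occupied site labels of a Fock state. We call $b=B-N(N+1)/2$ its level, so that $0\le b\le d$. The number $g_b$ of states at level $b$ is the coefficient of $q^b$ in the Gaussian binomial $\binom LN_q$. The operator
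\begin{equation}
h=\sum_j(L+1-2j)c_j^\dagger c_j
\end{equation}
equals $d-2b$ at level $b$. Since $K$ lowers $b$ by one, $[h,K]=2K$ and $K^{d+1}=0$.

Direct expansion shows that the hopping $s$ is absorbed by replacing $K$ with $K+is/[\gamma(1-i\eta)]$. The phase of this shift is removed by a gauge transformation $e^{i\theta h}$. In that gauge,
\begin{equation}
\mathcal L[\rho]/\gamma=2A\rho A^\dagger-\{M,\rho\}+i\eta[M,\rho],\label{eq:L}
\end{equation}
where
\begin{equation}
A=K-a,\qquad M=A^\dagger A,\qquad a=\frac{|s|}{\gamma\sqrt{1+\eta^2}}.
\end{equation}
The displaced jump operator $A$ is invertible, with $A^{-1}=-\sum_{n=0}^dK^n/a^{n+1}$. We denote its singular values by $\sigma_1\le\dots\le\sigma_D$.

Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. Positive constants $c,C$ may change from line to line, and depend only on $\eta$ unless stated otherwise.

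\section{Steady-state degeneracy}

Let $\mathcal C$ be the space of operators that commute with both $K$ and $K^\dagger$, and let $E$ be the Hilbert--Schmidt projection onto $\mathcal C$. To control decay rates, we need to know that an operator which nearly commutes with $K$ and $K^\dagger$ is close to $\mathcal C$ (see Appendix A).

\textbf{Lemma 1.} There is an absolute constant $C_0$ such that, for every operator $X$,
\begin{equation}
\|X-EX\|_2^2\le C_0L^{10}\big(\|[K,X]\|_2^2+\|[K^\dagger,X]\|_2^2\big).\label{eq:poincare}
\end{equation}
The space $\mathcal C$ is spanned by mutually orthogonal projectors $P_m$, with $m=0$ for odd $L$ and $0\le m\le\lfloor N/2\rfloor$ for even $L$. The lowest level in the range of $P_m$ is $b_m=m(L-2N+2m)$.

We call the ranges of the $P_m$ sectors. Equation~(\ref{eq:L}) shows at once that each
\begin{equation}
\rho_m=P_mM^{-1}/\Tr(P_mM^{-1})
\end{equation}
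is stationary. These states resum the series of Ref.~\cite{li}. In Appendix B we prove that they span all steady states, and that every $\rho$ converges to $\sum_m\Tr(P_m\rho)\rho_m$. The degeneracy is thus $1$ for odd $L$ and $1+\lfloor N/2\rfloor$ for even $L$. This proves the count of Ref.~\cite{li}, in which $N$ must be replaced by $L-N$ above half filling.

\section{Liouvillian spectrum and quasi-steady modes}

Let $\Gamma_1\le\Gamma_2\le\cdots$ be the decay rates $-\re\lambda$ of the nonzero eigenvalues $\lambda$ of $\mathcal L$, counted with algebraic multiplicity. The Liouvillian gap is $\Gamma_1$.

We compare these rates with a second list. Choose an orthonormal eigenbasis of $M$ in which each vector lies in one sector, and mark the smallest index $i$ occurring in each sector. Form the sums $\sigma_i^2+\sigma_j^2$ for all ordered pairs $(i,j)$, omit the pairs $(i,i)$ with $i$ marked, and sort the result as $t_1\le t_2\le\cdots$.

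\textbf{Theorem 1.} Let $\mu=(20C_0L^{10}\sigma_D^2)^{-1}$. For every $s\neq0$, the two lists have the same length, and for every $k$,
\begin{equation}
\frac{\mu}{kD}\,t_k\le\frac{\Gamma_k}{\gamma}\le2(1+\eta^2)D^3\,t_k.\label{eq:all}
\end{equation}
In addition, the gap satisfies
\begin{equation}
2\mu\sigma_1^2\le\Gamma_1/\gamma\le4(1+\eta^2)D^3\sigma_2^2,\label{eq:gap}
\end{equation}
and every initial state obeys
\begin{equation}
\|\rho(t)-\rho(\infty)\|_1\le2\sqrt D\,\frac{\sigma_D}{\sigma_1}\,e^{-2\mu\sigma_1^2\gamma t}.\label{eq:mix}
\end{equation}

The proof is in Appendix B. The ratio of the two sides of Eq.~(\ref{eq:all}) stays bounded as $s\to0$. For $a=O(L)$, it is polynomial in $L$ at fixed $N$, and at most $e^{O(L)}$ in general. This is enough to fix the exponents in $s$, and to resolve the gaps of order $e^{-L^2}$ found below.

At small $s$, each Jordan block of $K$ of size $\ell$ gives $A$ one singular value of order $a^\ell$. Counting the blocks leads to the full hierarchy (see Appendix C).

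\textbf{Theorem 2.} Fix $L$, $N$ and $\eta$, and let $a\to0$. For each integer $0\le b\le d/2$, exactly
\begin{equation}
\mathcal N_b=g_b^2-g_{b-1}^2-\chi_b
\end{equation}
decay rates lie between two positive multiples of $\gamma a^{p_b}$, where
\begin{equation}
p_b=2(d+1-2b).\label{eq:p}
\end{equation}
Here $g_{-1}=0$, and $\chi_b$ is $1$ if $b$ is one of the $b_m$ and $0$ otherwise. All other rates remain of order $\gamma$. Every limit of normalized eigenmodes with exponent $p_b$ is supported on dark states of $K$ with level at most $b$.

In terms of the site sum $B$, the exponent is $p=2[N(L+1)+1-2B]$. Slower stages are therefore confined closer to the edge, as Ref.~\cite{li} observed. For $N=1$ all $\mathcal N_b$ vanish, so the slowdown is a many-body effect. For $N\ge2$ we have $g_0=g_1=1$ and $g_2=2$, and the gap scales as $s^{2N(L-N)-6}$. Table~\ref{tab} lists the stages for the systems studied in Ref.~\cite{li}.

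\begin{table}[b]
\begin{tabular}{|c|cccc|cccccccc|}
\hline
&\multicolumn{4}{c|}{$N=2$}&\multicolumn{8}{c|}{$N=3$}\\
\hline
$B$&5&7&9&11&8&9&10&11&12&13&14&15\\
$p$&26&18&10&2&36&32&28&24&20&16&12&8\\
modes&3&5&7&8&3&5&7&9&23&15&17&19\\
\hline
\end{tabular}
\caption{Exponents and numbers of quasi-steady modes for $L=10$, evaluated from Theorem 2.}
\label{tab}
\end{table}

\section{Long-time dynamics on large lattices}

We next hold $s$ fixed and enlarge the lattice. The relevant quantity is the number of hopping sequences that carry the atoms from the right-packed to the left-packed state,
\begin{equation}
f=d!\prod_{j=0}^{N-1}\frac{j!}{(L-N+j)!}.\label{eq:f}
\end{equation}

\textbf{Theorem 3.} For $N\ge2$ and all $a>0$,
\begin{equation}
\left|\ln\frac{\Gamma_1}{\gamma}-2\ln\frac{a^d}{f}\right|\le C\big[(1+a)L+|\ln a|\big].\label{eq:fixed}
\end{equation}
For fixed $N\ge2$ and fixed $a<N$, $\Gamma_1/\gamma=(a/N)^{2NL}L^{O(1)}$.

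The proof is in Appendix D. At fixed $a$ and fixed filling, Stirling's formula turns Eq.~(\ref{eq:fixed}) into
\begin{align}
\ln\frac{\gamma}{\Gamma_1}={}&\nu\bar\nu L^2\left(2\ln\frac{\nu\bar\nu L}{a}+1\right)\nonumber\\
&+L^2\big(\nu^2\ln\nu+\bar\nu^2\ln\bar\nu\big)+O(L),
\end{align}
where $\bar\nu=1-\nu$. The last stage thus lasts far longer than any power of the Hilbert-space dimension.

This behavior ends when the hopping becomes extensive. The largest eigenvalue of $(K+K^\dagger)/2$ is
\begin{equation}
w=\sum_{q=1}^N\cos\frac{\pi q}{L+1}=\frac L\pi\sin\pi\nu+O(1).
\end{equation}
The threshold is $a=w$, or equivalently
\begin{equation}
s_c=\gamma\sqrt{1+\eta^2}\;w .
\end{equation}
As an order parameter we use the imbalance $\mathcal I=\Tr(h\rho_*)/d$ of the steady state $\rho_*=M^{-1}/\Tr M^{-1}$, which is the only steady state for odd $L$. The imbalance is $1$ for the left-packed state and $0$ for a uniform density.

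\textbf{Theorem 4.} (i) For every $N$ and every $a\ge w$, $\Gamma_1\ge c\gamma L^{-14}$. Every initial state comes within trace distance $\varepsilon<1$ of its steady state in a time $CL^{14}[L+\ln(1/\varepsilon)]/\gamma$.

(ii) Fix $\nu_0>0$ and $0<\epsilon_0<1$, and let the constants depend on them. If $N\ge2$, $\nu\ge\nu_0$ and $\epsilon_0w\le a\le w$, then
\begin{gather}
2(w-a)^2-CL\le\ln\frac{\gamma}{\Gamma_1}\le C(w-a)^2+CL,\label{eq:crit}\\
c\,\frac{w-a}{w}-\frac{C}{\sqrt L}\le\mathcal I\le C\,\frac{w-a}{w}+\frac{C}{\sqrt L}.\label{eq:order}
\end{gather}
For the same fillings and $a\ge w$, $0\le\mathcal I\le C/\sqrt L$.

The proof is in Appendix E. The NHSE therefore ends at a continuous transition, at which the imbalance vanishes linearly. At any fixed ratio $0<|s|/s_c<1$, the inverse gap is exponential in $L^2$. At and above $s_c$, the whole relaxation takes only polynomial time.

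\section{Conclusion}

We have related all decay rates of this many-body Liouvillian to the singular values of one displaced jump operator. The relation gives the exact exponents of the stage-wise slowdown and the size dependence of its last stage. It also locates the transition at which coherent hopping overcomes the NHSE. We have not determined the prefactors in Theorem 2 or the sharp coefficient in Eq.~(\ref{eq:crit}), and we do not expect the power $L^{14}$ to be optimal.

Our results concern the cavity-eliminated master equation. In an experiment, the slowest stages will be masked by any other source of decoherence. The stages with small $p$ and the threshold are more promising targets. If $\gamma L$ is held fixed, $s_c$ tends to a finite value proportional to $\sin\pi\nu$, and $\mathcal I$ can be read from the atomic center of mass.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
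\section*{Appendix A: Conserved quantities and the commutator inequality}

We prove Lemma 1. Define
\begin{equation}
F_{ij}=c_i^\dagger c_j-(-1)^{i+j}c^\dagger_{\bar j}c_{\bar i}.
\end{equation}
These operators span the Lie algebra $\mathfrak g$ that preserves the bilinear form $(-1)^i\delta_{j\bar i}$. Thus $\mathfrak g=\mathfrak{so}(L)$ for odd $L$, and $\mathfrak g=\mathfrak{sp}(L)$ for even $L$. We have $F_{ij}^\dagger=F_{ji}$, $F_{\bar j\bar i}=\pm F_{ij}$ and $\|F_{ij}\|\le2$. The operators $K$, $K^\dagger$ and $h$ belong to $\mathfrak g$.

Fix $X$, and write $|Y|=\|[Y,X]\|_2$ and $\epsilon^2=|K|^2+|K^\dagger|^2$. The Jacobi identity gives
\begin{equation}
|[Y,Z]|\le2\|Y\|\,|Z|+2\|Z\|\,|Y|.\label{eq:jacobi}
\end{equation}
We have $\|K\|\le N$ and
\[
F_{11}=[K,K^\dagger],\quad F_{12}=[F_{11},K],\quad F_{21}=[K^\dagger,F_{11}].
\]
Hence $|F_{11}|$, $|F_{12}|$ and $|F_{21}|$ are at most $CL^2\epsilon$. The same bound holds for $|H'|$, where $H'=K+K^\dagger-F_{12}-F_{21}$ is the hopping on sites $2,\dots,L-1$.

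Repeating this step site by site would cost an exponential factor, so we treat all sites at once. Set $x_j=[F_{1j},X]$ for $2\le j\le L-1$, and $x_1=x_L=0$. For these $j$, $[F_{1j},H']=F_{1,j-1}+F_{1,j+1}$, where terms with second index $1$ or $L$ are dropped. Therefore
\begin{equation}
x_{j-1}+x_{j+1}=\mathcal Ax_j+y_j,\label{eq:chain}
\end{equation}
where $\mathcal A=-[H',\,\cdot\,]$ is self-adjoint and $y_j=[F_{1j},[H',X]]$. Both $\|x_2\|_2$ and $\|y_j\|_2$ are at most $CL^2\epsilon$.

We split Eq.~(\ref{eq:chain}) according to the spectrum of $\mathcal A$. On the spectral subspace of $[-2,2]$, we use its solution
\[
x_j=U_{j-2}(\mathcal A/2)x_2+\sum_{l=2}^{j-1}U_{j-1-l}(\mathcal A/2)y_l .
\]
The Chebyshev polynomials obey $|U_l|\le l+1$ on $[-1,1]$, so this part of $x_j$ has norm at most $CL^4\epsilon$.

For an eigenvalue of $\mathcal A$ outside $[-2,2]$, we invert Eq.~(\ref{eq:chain}) as a linear system on $L-2$ sites. The inverse has norm at most $[2-2\cos(\pi/(L-1))]^{-1}\le L^2$. The two parts together give
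\begin{equation}
\sum_{j=2}^{L-1}|F_{1j}|^2\le CL^9\epsilon^2 .
\end{equation}
Replacing $X$ by $X^\dagger$ gives the same bound for the $F_{j1}$.

For $2\le i,j\le L-1$ we have $F_{ij}=[F_{i1},F_{1j}]+\delta_{ij}F_{11}$. Also, $F_{1L}=-[F_{12},F_{1,L-1}]$. Adjoints and the relation $F_{\bar j\bar i}=\pm F_{ij}$ cover the remaining indices. By Eq.~(\ref{eq:jacobi}),
\begin{equation}
\sum_{i,j}|F_{ij}|^2\le C_0L^{10}\epsilon^2.\label{eq:cas}
\end{equation}
In particular, $\mathcal C$ is the commutant of $\mathfrak g$.

The left side of Eq.~(\ref{eq:cas}) is the quadratic form of a Casimir operator of $\mathfrak g$, acting on operators by commutators. This Casimir operator is a scalar on each irreducible component. A nontrivial component contains a weight vector on which some $[F_{jj},\,\cdot\,]$ takes a nonzero integer value, so the scalar is at least $1$. This proves Eq.~(\ref{eq:poincare}).

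We now use the standard decomposition of exterior powers~\cite{fulton}. For odd $L$, the $N$-particle space is irreducible. For even $L$, it is the sum of the inequivalent irreducible representations whose highest weights are those of $c_1^\dagger\cdots c_{N-2m}^\dagger|0\rangle$, with $0\le m\le\lfloor N/2\rfloor$. Schur's lemma gives the projectors $P_m$. The largest value of $h$ in sector $m$ is $(N-2m)(L-N+2m)=d-2b_m$, which completes the proof.

\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B: Steady states and decay rates at finite $s$}

We prove Theorem 1, in units where $\gamma=1$. Define $\mathcal S\rho=\{M,\rho\}$ and $\mathcal T=-\mathcal L\mathcal S^{-1}$, and write $A=UM^{1/2}$ with $U$ unitary. In the eigenbasis of $M$, let $\Xi$ and $\Theta$ multiply the $(i,j)$ entry of a matrix by
\[
\xi_{ij}=\frac{2\sigma_i\sigma_j}{\sigma_i^2+\sigma_j^2},\qquad
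\theta_{ij}=\frac{\sigma_i^2-\sigma_j^2}{\sigma_i^2+\sigma_j^2},
\]
respectively. Then $\xi_{ij}^2+\theta_{ij}^2=1$, and Eq.~(\ref{eq:L}) becomes
\begin{equation}
\mathcal TY=Y-i\eta\,\Theta Y-U(\Xi Y)U^\dagger .\label{eq:T}
\end{equation}

Set $x=\|\Theta Y\|_2$ and $y=\|U^\dagger YU-\Xi Y\|_2$. Expanding $y^2$ gives
\begin{equation}
2\re\langle Y,\mathcal TY\rangle=x^2+y^2 .
\end{equation}
Since $\|\mathcal TY\|_2\le|\eta|x+y$, it follows that
\begin{equation}
\|\mathcal TY\|_2^2\le2(1+\eta^2)\re\langle Y,\mathcal TY\rangle.\label{eq:T1}
\end{equation}

Next, $|\sigma_i-\sigma_j|\le\sigma_D|\theta_{ij}|$ and $1-\xi_{ij}\le|\theta_{ij}|$. Hence $\|[M^{1/2},Y]\|_2\le\sigma_Dx$ and $\|[U,Y]\|_2=\|[U^\dagger,Y]\|_2\le x+y$. The commutators $[K,Y]=[A,Y]$ and $[K^\dagger,Y]$ thus have norm at most $\sigma_D(2x+y)$. Using $(2x+y)^2\le5(x^2+y^2)$ and Lemma 1, we obtain
\begin{equation}
\re\langle Y,\mathcal TY\rangle\ge\mu\|Y-EY\|_2^2.\label{eq:T2}
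\end{equation}

Elements of $\mathcal C$ commute with $U$ and $M$, so $\mathcal T$ annihilates them. By Eq.~(\ref{eq:T2}) it annihilates nothing else, and therefore $\ker\mathcal L=\mathcal CM^{-1}$. Each $\Tr(P_m\rho)$ is conserved, so the range of $\mathcal L$ lies in $\mathcal C^\perp$. Since $\Tr(P_mM^{-1})>0$, the operator space is the direct sum of $\ker\mathcal L$ and $\mathcal C^\perp$. On $\mathcal C^\perp$ we have
\begin{equation}
-\mathcal L=\mathcal T\mathcal R,\qquad\mathcal R=(1-E)\mathcal S|_{\mathcal C^\perp}.
\end{equation}
The map $\mathcal R$ is positive definite. Denote its eigenvalues by $r_1\le\dots\le r_{D'}$, where $D'=D^2-\dim\mathcal C$. Note that $r_1\ge2\sigma_1^2$.

On $\mathcal C^\perp$, $-\mathcal L$ is similar to $\mathcal W=\mathcal R^{1/2}\mathcal T\mathcal R^{1/2}$. By Eqs.~(\ref{eq:T1}) and (\ref{eq:T2}), the Hermitian parts of $\mathcal W$ and its inverse satisfy
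\begin{equation}
\re\mathcal W\ge\mu\mathcal R,\qquad\re\mathcal W^{-1}\ge\frac{\mathcal R^{-1}}{2(1+\eta^2)}.
\end{equation}

By Schur triangularization, $\mathcal W$ has a $k$-dimensional invariant subspace carrying the $k$ slowest eigenvalues. This subspace contains a unit vector on which the expectation of $\mathcal R$ is at least $r_k$. Taking the trace of the positive operator $\re\mathcal W$ over the subspace gives
\begin{equation}
k\Gamma_k\ge\Gamma_1+\dots+\Gamma_k\ge\mu r_k.\label{eq:low}
\end{equation}
Likewise, take an invariant subspace carrying the eigenvalues $\lambda_k,\dots,\lambda_{D'}$ of $\mathcal L$. It has dimension $D'-k+1$, so it contains a unit vector on which the expectation of $\mathcal R^{-1}$ is at least $1/r_k$. Hence
\begin{equation}
\frac{D^2}{\Gamma_k}\ge\sum_{j\ge k}\re\frac{1}{-\lambda_j}\ge\frac{1}{2(1+\eta^2)r_k}.\label{eq:up}
\end{equation}

It remains to compare $r_k$ with $t_k$. A matrix $\rho\in\mathcal C^\perp$ is traceless in each sector. Its unmarked entries are therefore free coordinates, and each marked diagonal entry is minus the sum of the other diagonal entries in its sector. These obey $\sigma_j\ge\sigma_i$, where $i$ is the marked index. By the Cauchy--Schwarz inequality, each of
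\[
\sum_{i,j}|\rho_{ij}|^2\quad\text{and}\quad\sum_{i,j}(\sigma_i^2+\sigma_j^2)|\rho_{ij}|^2
\]
lies between $1$ and $D$ times the same sum with the marked diagonal entries omitted. The min-max principle gives $t_k/D\le r_k\le Dt_k$. With Eqs.~(\ref{eq:low}) and (\ref{eq:up}), this proves Eq.~(\ref{eq:all}). Equation~(\ref{eq:gap}) follows from $r_1\ge2\sigma_1^2$ and $t_1\le2\sigma_2^2$.

Finally, let $\delta=\rho(t)-\sum_m\Tr(P_m\rho)\rho_m$, which lies in $\mathcal C^\perp$, and let $\phi=\langle\delta,\mathcal R\delta\rangle$. Then
\[
\dot\phi=-2\re\langle\mathcal R\delta,\mathcal T\mathcal R\delta\rangle\le-4\mu\sigma_1^2\phi .
\]
We also have $2\sigma_1^2\|\delta\|_2^2\le\phi\le2\sigma_D^2\|\delta\|_2^2$, $\|\delta\|_1\le\sqrt D\|\delta\|_2$ and $\|\delta(0)\|_2\le2$. These give Eq.~(\ref{eq:mix}).

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C: Exponents of the quasi-steady modes}

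We prove Theorem 2, with constants that may depend on $L$ and $N$. The Jordan form of $K$ follows from a known $\mathfrak{sl}_2$ structure~\cite{proctor,halati}. Let $W=\exp(\sum_jv_jc_j^\dagger c_j)$, where $v_j-v_{j+1}=\frac12\ln[j(L-j)]$ and $v_{\bar j}=-v_j$. Then
\begin{equation}
J=WKW^{-1}=\sum_j\sqrt{j(L-j)}\,c_j^\dagger c_{j+1}\label{eq:J}
\end{equation}
obeys $[J,J^\dagger]=h$ and $[h,J]=2J$. It is thus a spin raising operator, with $S_z=h/2$. Both $J$ and $\ln W$ belong to $\mathfrak g$, so they preserve the sectors.

For $0\le b\le d/2$, there are $g_b-g_{b-1}$ spin multiplets whose highest state is at level $b$. Each gives a Jordan block of $K$ of size $d+1-2b$, whose dark state is at level $b$. The largest block in sector $m$ has size $d+1-2b_m$.

Consider a nilpotent Jordan block of size $\ell$, shifted by $-a$. As $a\to0$, $\ell-1$ of its singular values tend to $1$. Its determinant has modulus $a^\ell$, so the last one is of order $a^\ell$. A similarity transformation independent of $a$ changes singular values by bounded factors. Hence $\sigma_i$ is of order $a^{\ell_i}$, where the $\ell_i$ are the block sizes, padded with zeros. This holds in each sector separately.

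The sum $\sigma_i^2+\sigma_j^2$ is then of order $a^{2\min(\ell_i,\ell_j)}$. Exactly $g_b$ indices have $\ell_i\ge d+1-2b$, so $g_b^2-g_{b-1}^2$ pairs have exponent $p_b$. The pair omitted in sector $m$ has exponent $p_{b_m}$. Since $\mu$ stays bounded below, Eq.~(\ref{eq:all}) gives the exponents and multiplicities.

Now let $\rho$ be an eigenmode with $\|\rho\|_2=1$ and rate $\Gamma$ of order $a^{p_b}$. Take the inner product of its eigenvalue equation with $\mathcal R\rho$. By Eq.~(\ref{eq:T2}),
\[
\Gamma\langle\rho,\mathcal R\rho\rangle\ge\mu\|\mathcal R\rho\|_2^2\ge\mu\langle\rho,\mathcal R\rho\rangle^2 .
\]
Thus $\|A\rho\|_2^2+\|A\rho^\dagger\|_2^2=\langle\rho,\mathcal R\rho\rangle\le\Gamma/\mu$. Every column $\psi$ of $\rho$ or $\rho^\dagger$ therefore has $\|A\psi\|=O(a^{d+1-2b})$.

On a block of size $\ell$, $A^{-1}=O(a^{-\ell})$. So the components of $\psi$ in blocks with $\ell<d+1-2b$ vanish in the limit. Also $K\psi=a\psi+A\psi\to0$. Every limit of $\psi$ is thus a combination of dark states with level at most $b$.

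\setcounter{equation}{0}
\renewcommand{\theequation}{D\arabic{equation}}
\section*{Appendix D: Liouvillian gap at fixed $s$}

We prove Theorem 3 by estimating $\sigma_1$ and $\sigma_2$ in Eq.~(\ref{eq:gap}).

Fock states correspond to Young diagrams $\alpha$ inside the $N\times(L-N)$ rectangle $R$, with level $|\alpha|$. The operator $K$ removes one box with amplitude $1$. Hence the nonzero entries of $A^{-1}$ are
\[
\langle\alpha|A^{-1}|\beta\rangle=-f^{\beta/\alpha}a^{-(|\beta|-|\alpha|+1)},
\]
where $f^{\beta/\alpha}$ counts the ways to pass from $\beta$ to $\alpha$. The hook-length formula~\cite{fulton} shows that $f^R$ is the number $f$ in Eq.~(\ref{eq:f}).

Concatenating paths gives $f^\alpha f^{\beta/\alpha}f^{R/\beta}\le f$. Set $n=|\alpha|$ and $n'=d-|\beta|$. All hooks are shorter than $L$, so $f^\alpha\ge n!/L^n$. Rotating the diagram $R/\beta$ gives $f^{R/\beta}\ge n'!/L^{n'}$. Each entry of $A^{-1}$ therefore has modulus at most
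\[
\frac f{a^{d+1}}\frac{(aL)^n}{n!}\frac{(aL)^{n'}}{n'!}\le\frac{fe^{2aL}}{a^{d+1}},
\]
and so
\begin{equation}
1/\sigma_1\le Dfe^{2aL}a^{-d-1}.\label{eq:s1}
\end{equation}

For $\sigma_2$, consider the block of $A^{-1}$ from level $d-2$ to level $2$. It is a $2\times2$ matrix, equal to the corresponding block of $-K^{d-4}/a^{d-3}$. On a multiplet of spin $S$, the operator $J^{2k}$ takes $S_z=-k$ to $S_z=k$ with amplitude $(S+k)!/(S-k)!\ge(2k)!$. Both singular values of the block of $J^{d-4}$ are thus at least $(d-4)!$.

The diagonal matrix $W$ takes its largest value $W_0$ at level $0$ and its smallest value $W_d$ at level $d$. Comparing the entries of $J^d$ and $K^d$ gives $W_d/W_0=f/d!$. Both singular values of the block of $K^{d-4}=W^{-1}J^{d-4}W$ are therefore at least $f(d-4)!/d!$. Singular values of a submatrix cannot exceed those of the full matrix, so
\begin{equation}
1/\sigma_2\ge fd^{-4}a^{3-d}.\label{eq:s2}
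\end{equation}

Inserting Eqs.~(\ref{eq:s1}) and (\ref{eq:s2}) into Eq.~(\ref{eq:gap}), with $D\le2^L$ and $\sigma_D\le N+a$, proves Eq.~(\ref{eq:fixed}).

At fixed $N$, we have $D\le L^N$, and Stirling's formula gives $f=N^dL^{O(1)}$. For $a<N$, the bound $\|K\|\le N$ gives $1/\sigma_1\le(d+1)(N/a)^d/a$. Using this in place of Eq.~(\ref{eq:s1}) proves the second claim.

\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
\section*{Appendix E: The phase transition}

We prove Theorem 4 in four steps.

\textit{Above threshold.} By gauge symmetry, $w$ is the numerical radius of $K$, that is, the maximum of $|\langle\psi|K|\psi\rangle|$ over unit vectors. Berger's power inequality~\cite{pearcy} states that the numerical radius of $K^n$ is at most $w^n$. Hence $\|K^n\|\le2w^n$, and
\begin{equation}
a/\sigma_1\le2(d+1)\max\{1,(w/a)^d\}.\label{eq:berger}
\end{equation}
For $a\ge w$ we also have $\sigma_D\le3a$, so $\sigma_D/\sigma_1\le6(d+1)$. Equations~(\ref{eq:gap}) and (\ref{eq:mix}) now give part (i).

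\textit{Upper bound on the gap.} Diagonalize $(K+K^\dagger)/2$ in terms of free fermions. Take its top state, the $d$ single particle-hole excitations of that state, and one double excitation. They span a space of dimension $d+2$, on which $\re\langle K\rangle\ge w-4$.

Let $\omega=e^{2\pi i/(d+1)}$. By gauge symmetry, each resolvent $(a\omega^l-K)^{-1}$, $0\le l\le d$, has the singular values of $A^{-1}$. Choose a unit vector $\psi$ in the above space that is orthogonal to a leading right singular vector of each of these $d+1$ resolvents. For $0\le n\le d$,
\[
K^n=\frac1{d+1}\sum_{l=0}^d(a\omega^l)^{n+1}(a\omega^l-K)^{-1}.
\]
Hence $\|K^n\psi\|\le a^{n+1}/\sigma_2$, and $\|e^{zK}\psi\|\le ae^{az}/\sigma_2$ for $z\ge0$.

On the other hand, let $\varphi(z)=\ln\|e^{zK}\psi\|^2$. With expectations taken in the normalized state $e^{zK}\psi$,
\begin{align*}
\varphi'&=\langle K+K^\dagger\rangle,\\
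\varphi''&=\operatorname{Var}(K+K^\dagger)+\langle[K^\dagger,K]\rangle\ge-1 ,
\end{align*}
because $[K^\dagger,K]=c_L^\dagger c_L-c_1^\dagger c_1$. Thus $\varphi(z)\ge2(w-4)z-z^2/2$. Choosing $z=2(w-a-4)_+$, where $x_+=\max(x,0)$, we find
\begin{equation}
\ln(a/\sigma_2)\ge(w-a-4)_+^2.\label{eq:s2crit}
\end{equation}
With Eq.~(\ref{eq:gap}) and $w\le L$, this proves the left inequality in Eq.~(\ref{eq:crit}).

\textit{Lower bound on the gap.} Let $T_l$ be the $l\times l$ upper triangular matrix with entries $z^{j-i}/(j-i)!$. The norm of $e^{zK}$ is the product of the $N$ largest singular values of $T_L$. With $\zeta=e^{-2z\cos\pi\nu}\le1$, it follows that
\begin{equation}
\|e^{zK}\|^2\le\zeta^{-N}Q_L,\qquad Q_l=\det(1+\zeta T_l^\dagger T_l).\label{eq:Q}
\end{equation}

We claim that $Q_{l+1}\le GQ_l$, with $Q_0=1$ and
\[
\ln G=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\ln\big(1+\zeta e^{2z\cos\theta}\big).
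\]
To see this, take orthonormal vectors $x_j,x_j'$ with $j\in\mathbb Z$, and set
\[
y_j=x_j'+\sqrt\zeta\sum_{n\ge0}\frac{z^n}{n!}x_{j-n}.
\]
This sequence is stationary, with spectral density $1+\zeta e^{2z\cos\theta}$. By the Szeg\H{o}--Kolmogorov formula~\cite{brockwell}, the squared distance from $y_{l+1}$ to the span of the earlier $y_j$ is $G$.

Now project onto the span of the $x_j,x_j'$ with $j\ge1$. This annihilates $y_j$ for $j\le0$, and the images of $y_1,\dots,y_l$ have Gram determinant $Q_l$. The squared distance becomes $Q_{l+1}/Q_l$. A projection cannot increase distances, which proves the claim.

Set $e_\nu=\pi^{-1}\sin\pi\nu-\nu\cos\pi\nu$, which is bounded below by a positive constant for $\nu_0\le\nu\le1/2$. From $\ln(1+e^x)\le\ln2+x_+$, we get $\ln G\le\ln2+2ze_\nu$.

Choose $0<\epsilon<1$ with $\epsilon\ln(e/\epsilon)\le e_{\nu_0}/2$, and let $l=\min(L,\lfloor\epsilon z\rfloor)$. Then
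\[
\|T_l\|\le\sum_{n<l}\frac{z^n}{n!}\le\epsilon^{-l}e^{\epsilon z}\le e^{ze_\nu/2},
\]
so $\ln Q_l\le l(\ln2+ze_\nu)$. Inserting $Q_L\le G^{L-l}Q_l$ into Eq.~(\ref{eq:Q}) gives
\begin{align}
\ln\|e^{zK}\|&\le\frac{zL}{\pi}\sin\pi\nu-\frac{e_\nu}2zl+L\nonumber\\
&\le(w+C_1)z-c_1z\min(z,L)+L,
\end{align}
for suitable positive constants $c_1,C_1$.

Let $x=w-a+C_1$. If $x\le c_1L/2$, we use $A^{-1}=-\int_0^\infty e^{-az}e^{zK}dz$ and split the integral at $z=L$. This gives
\[
1/\sigma_1\le e^L\big[Le^{x^2/4c_1}+2/(c_1L)\big].
\]
If $x>c_1L/2$, then Eq.~(\ref{eq:berger}) and $a\ge\epsilon_0w$ give $\ln(a/\sigma_1)\le CL^2\le Cx^2$. In both cases,
\begin{equation}
\ln(a/\sigma_1)\le C(w-a)^2+CL.\label{eq:s1crit}
\end{equation}
With Eq.~(\ref{eq:gap}), this proves the right inequality in Eq.~(\ref{eq:crit}).

\textit{Imbalance.} Spatial inversion exchanges $K$ with $K^\dagger$ and reverses the sign of $h$. Combined with $[h,K^n]=2nK^n$, it gives $\Tr(hK^nK^{\dagger n})=n\|K^n\|_2^2$. Put $u=\ln(w/a)$ and
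\[
\Psi(u)=\ln\big(a\|A^{-1}\|_2\big)=\frac12\ln\sum_{n=0}^d\frac{\|K^n\|_2^2}{a^{2n}}.
\]
This function is nonnegative, increasing and convex. Expanding $M^{-1}=A^{-1}(A^{-1})^\dagger$ in powers of $K$ shows that $\mathcal I=\Psi'(u)/d$.

Since $\Psi$ differs from $\ln(a/\sigma_1)$ by at most $\frac12\ln D$, Eqs.~(\ref{eq:s2crit}) and (\ref{eq:s1crit}) give
\[
cL^2u^2-CL\le\Psi(u)\le CL^2u^2+CL
\]
on any bounded interval $0\le u\le u_0$, with constants depending on $u_0$. Convexity gives
\[
\frac{\Psi(u)-\Psi(0)}u\le\Psi'(u)\le\frac{\Psi(u+v)}v
\]
for $v>0$. We use the right inequality with $v=\max(u,L^{-1/2})$. We use the left one for $u\ge L^{-1/2}$, and $\Psi'\ge0$ otherwise. This proves Eq.~(\ref{eq:order}). For $a\ge w$, we have $0\le\Psi'(u)\le\Psi'(0)$, which gives the last claim of Theorem 4.

\end{document}
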